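# Saturation of step meanders during step flow growth without a Schwoebel barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meandering of a train of identical steps is studied in the Burton–Cabrera–Frank moving boundary problem with no Schwoebel barrier and no desorption. Step advection is retained, and no quasistatic or long-wave approximation is made. We prove that the meander amplitude saturates in two regimes. When the system is slightly wider than the neutral wavelength, an arbitrarily weak sinusoidal deformation converges exponentially to a stable stationary meander, whose amplitude is found without fitted constants. Near the instability threshold, in systems with any fixed number of unstable modes, solutions starting on the scale of the pattern exist for all time. Their amplitude is eventually bounded by a constant times the distance from threshold, and this order is attained. The evolution then converges to a sixth-order conserved equation, in which saturation follows from an identity for the skewness of the step profile.

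*Keywords:* A1 surface processes; A1 morphological stability; A1 growth models; A2 growth from vapor

## 1. Introduction

In the theory of Burton, Cabrera and Frank (BCF), a vicinal crystal grows by the advance of parallel steps fed by terrace diffusion [1]. Bales and Zangwill showed that a Schwoebel barrier makes such steps meander [2]. The late stages of this process are known mainly from formal amplitude equations. With desorption one obtains the Kuramoto–Sivashinsky equation [3]. Without desorption the amplitude grows as $t^{1/2}$, even at fixed wavelength [4]. Frisch and Verga derived a conserved Kuramoto–Sivashinsky equation for alternating terraces and found uninterrupted coarsening [5].

Załuska-Kotur, Krzyżewski and Krukowski saw a different behavior in Monte Carlo simulations of GaN(0001) [6]. Their steps meandered even without a barrier, which they attributed to step flow, and at low flux the amplitude saturated. They described the saturation by a phenomenological flux balance with a fitted constant. Later cellular automaton studies obtained barrier-free meanders from a potential well at the step [7]. Kink barriers provide another mechanism [8].

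The effect of step motion has also been examined analytically. The linear problem for moving steps goes back to Ghez, Cohen and Keller [9]. It is known that a sufficiently fast step can meander without a barrier (see the account of Saito and Uwaha's work in [10]). Advection affects bunching as well [11]. To our knowledge, it has not been shown that meanders driven by advection saturate.

In this work we prove saturation for the full nonlinear BCF problem. The linear calculation is included as preparation, and the new statements are Results 1 and 2 in Section 4.

Several ideas come from earlier work. Energy estimates for the Stefan problem with surface tension were developed by Hadžić and Guo [12]. A finite-time long-wave limit of another Stefan-type problem was justified in [13]. Deducing global bounds from an absorbing set of the amplitude equation is an idea of Schneider [14]. The sign property of the conserved nonlinearity that we use is known for a fourth-order surface growth model [15].

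## 2. The model

Lengths are measured in units of the terrace width $d$ and time in units of $d^2/D$, where $D$ is the diffusion constant. The parameters are

$$P=Fd^2/D,\qquad \gamma=c_{eq}\Gamma/d,$$

where $F$ is the flux in monolayers per unit time, $c_{eq}$ the equilibrium coverage and $\Gamma$ the capillary length. We assume $0<P\le1$ throughout.

As in [4,5], the steps meander in phase. They lie at $x=Pt+n+\zeta(y,t)$, $n\in\mathbb Z$, and $\zeta$ has period $L$ in $y$. Both sides of a step are in local equilibrium. In the frame moving with velocity $P$, the excess coverage $u$ is 1-periodic in $x$ and obeys

$$u_t-Pu_x-\Delta u=P-(P+\zeta_t)\,\delta_{\mathbb Z}(x-\zeta),\qquad u|_{x=\zeta}=\gamma\kappa. \tag{1}$$

Here $\kappa=-\zeta_{yy}(1+\zeta_y^2)^{-3/2}$ and $\delta_{\mathbb Z}$ is the periodic Dirac function. The singular term states that the step velocity is the sum of the diffusion fluxes from the two terraces. As in [6], the meander amplitude is $W=\max\zeta-\min\zeta$.

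**Notation.** Wave numbers are $k\in2\pi\mathbb Z$ across the steps and $q\in(2\pi/L)\mathbb Z$ along them. Put $z_k=k^2-iPk$ and $p=\zeta_y$. We write $L=\Lambda/\delta$ with $0<\delta\le1$ and use the Fourier multipliers

$$\langle q\rangle=(1+q^2)^{1/2},\qquad \rho=(1+q^2/\delta^2)^{1/2},\qquad \mu=\delta\rho/\langle q\rangle\in[\delta,1].$$

The norm $\|\cdot\|$ is the root mean square, and $\|v\|_n=\|\rho^nv\|$. Constants in $\lesssim$ and $\approx$, and the constants $c,C>0$, depend only on $P$ and $\Lambda$.

Each weight $\omega=\rho^n,\ \langle q\rangle\rho^n,\ \mu\rho^n$ with $n\ge1$ increases with $|q|$ and satisfies $\omega(2q)\lesssim\omega(q)$. Also $\sum_q\rho^{-2}\lesssim1$. Young's convolution inequality therefore gives

$$\|\omega(vw)\|\lesssim\|v\|_1\|\omega w\|+\|\omega v\|\,\|w\|_1, \tag{2}$$

where one of the two factors may also depend on the coordinate across the terrace.

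**The travelling field.** Let $u^s$ be the field that the current step shape would carry if it moved rigidly:

$$\Delta u^s+Pu^s_x=P\big(\delta_{\mathbb Z}(x-\zeta)-1\big),\qquad\int_0^1u^s\,dx=0 .$$

We now use the coordinates $\xi=x-\zeta$ and $y$, and $\Delta$ refers to them. In these coordinates $u^s$ becomes a function $w$ satisfying

$$(\Delta+P\partial_\xi)w=P(\delta_{\mathbb Z}-1)+\partial_\xi(pw_y-p^2w_\xi)+\partial_y(pw_\xi). \tag{3}$$

We have $|z_k+q^2|\ge k^2+q^2$. Since $\sum_{k\ne0}k^{-2}=1/12$, a function of zero $\xi$-mean satisfies $|v(0)|\le\|v_\xi\|/\sqrt{12}$. Iterating (3) and using (2), we obtain for small $\|p\|_1$ a convergent series $w=\sum w_i$. The term $w_i$ has degree $i$ in $p$, and

$$\|\omega\nabla w_i\|+\|\omega w_i(0)\|\le C^i\|p\|_1^{i-1}\|\omega p\|\qquad(i\ge1). \tag{4}$$

The terms are multilinear, so corresponding bounds hold for differences and time derivatives.

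The derivative $g=\partial_tu^s$ at fixed $x$ equals $v_\xi$, where $v$ solves (3) with the source $P(\delta_{\mathbb Z}-1)$ replaced by $-P\zeta_t(\delta_{\mathbb Z}-1)$. Its part $g_0$ linear in $\zeta$ has Fourier coefficients $\beta_k\zeta_t$, where $\beta_k=ikP/(z_k+q^2)$ and $\beta_0=0$. Thus

$$\|g_0\|\le P|\zeta_t|/\sqrt{12}\ \text{ for each }q,\qquad \|g-g_0\|_4\lesssim\|p\|_4\|\zeta_t\|_4 . \tag{5}$$

Let $\Theta=P\sum_{k\ne0}z_k^{-1}$ and $r=u-u^s-\Theta$. Then (1) is equivalent to

$$r_t-Pr_\xi-\Delta r=-\zeta_t\delta_{\mathbb Z}-g_0+h+j\delta_{\mathbb Z},\qquad r(0)=N[\zeta], \tag{6}$$

where $r(0)$ is the value at $\xi=0$ and

$$h=(\zeta_t-p_y)r_\xi-2pr_{\xi y}+p^2r_{\xi\xi}-(g-g_0)\quad(0<\xi<1),\qquad j=\frac{p^2\zeta_t}{1+p^2},$$

$$N[\zeta]=\gamma\kappa-\Theta-w(0)=\gamma\kappa-\Theta+P\sum_{k\ne0}e^{ik\zeta}(z_k-\partial_y^2)^{-1}e^{-ik\zeta}. \tag{7}$$

The jump of $r_\xi$ at the step is $\zeta_t-j$, which gives $\int_0^1h\,d\xi=-j$. Write $r=R+\tilde r$ with $R=\int_0^1r\,d\xi$. Integration of (6) then yields the exact conservation law

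$$(\zeta+R)_t=R_{yy}. \tag{8}$$

Initial states are always assumed to satisfy $r(0)=N[\zeta]$. Any shape with $N[\zeta]$ constant is stationary in the moving frame, with $r$ equal to that constant.

## 3. Formation of the meandered structure

**Threshold.** The linear part of (7) is the multiplier $q^2(\gamma-\gamma_0(q))$, where

$$\gamma_0(q)=2P^2\sum_{k>0}\frac{2k^2+q^2}{(k^2+P^2)\big[(k^2+q^2)^2+P^2k^2\big]} . \tag{9}$$

The derivative of each term with respect to $q^2$ has the sign of $P^2k^2-(k^2+q^2)(3k^2+q^2)$, which is negative. Hence $\gamma_0$ decreases strictly to zero, and $\gamma_0(q)=\gamma_c-bq^2+O(q^4)$ with

$$\gamma_c=4P^2\sum_{k>0}\frac1{(k^2+P^2)^2},\qquad b=2P^2\sum_{k>0}\frac{3k^2-P^2}{k^2(k^2+P^2)^3}>0 .$$

A perturbation $e^{\Omega t+iqy}$ solves the linearization of (6) when

$$q^2(\gamma-\gamma_0(q))+\Omega\sum_k\frac{1+\beta_k}{\Omega+q^2+z_k}=0 .$$

For $\Omega\ge0$ the second term is real. It vanishes at $\Omega=0$ and tends to $+\infty$ with $\Omega$. A growing mode therefore exists when $\gamma<\gamma_0(q)$. For $\gamma>\gamma_0(q)$ the mode decays, by inequality (16) below. The meandering threshold is thus $\gamma=\gamma_c$.

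**Stationary meanders.** The quadratic part of (7) is

$$N_2=-\zeta\,\tau\zeta+\tfrac12\tau(\zeta^2),\qquad \tau(q)=Pq^2\sum_{k\ne0}\frac{k^2}{z_k(z_k+q^2)}=\lambda q^2+O(q^4), \tag{10}$$

where $\tau$ acts as a multiplier and

$$\lambda=2P\sum_{k>0}\frac{k^2-P^2}{(k^2+P^2)^2}>0 .$$

For small $P$ we have $\gamma_c\simeq P^2/360$, $b\simeq P^2/10080$ and $\lambda\simeq P/12$.

Fix $L=2\pi/q_1$ and take $\delta=1$ in the norms. Put $\gamma_1=\gamma_0(q_1)$ and $\gamma=\gamma_1-\varepsilon$. The map $N:H^7\to H^5$ is analytic near zero, and its linear part is invertible on the modes $|q|\ge2q_1$. For small complex $A$, the implicit function theorem gives a function $Z_A=O(|A|^2)$, made of these modes, such that $\zeta_A=\mathrm{Re}(Ae^{iq_1y})+Z_A$ satisfies

$$N[\zeta_A]=\text{const}+G(|A|^2)\,\mathrm{Re}(Ae^{iq_1y}),\qquad G(s)=-q_1^2\varepsilon+\sigma s+O(s^2+\varepsilon s). \tag{11}$$

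Translation and reflection symmetry make $G$ a real function of $|A|^2$.

To find $\sigma$, put $\tau_i=\tau(iq_1)$ for $i=1,2$ and $a_2=4q_1^2(\gamma_1-\gamma_0(2q_1))$. Insert $A\cos q_1y+B\cos2q_1y$ into (7). The second harmonic gives $B=-A^2(\tau_2-2\tau_1)/(4a_2)$. The first harmonic receives $-AB\tau_2/2$ from (10), together with the cubic terms of (7). The result is

$$\sigma=\frac{\tau_2(\tau_2-2\tau_1)}{8a_2}-\frac38\gamma_1q_1^4+3Pq_1^4\sum_{k>0}\mathrm{Im}\frac{k^3}{z_k(z_k+q_1^2)(z_k+4q_1^2)} . \tag{12}$$

*We claim that $\sigma>0$ whenever $q_1\le P^{-2}$.* In the proof we write $q$ for $q_1$.

The last sum is positive, because each factor in the denominator has its argument in $(-1/2\pi,0)$. Since $a_2\le4q^2\gamma_1$, it suffices to show that $\tau_2(\tau_2-2\tau_1)>12\gamma_1^2q^6$.

The real part of the $k$th term of $\tau(q)$ is $Pq^2/(k^2+q^2)$ times a number in $[1-3P^2/k^2,\,1]$. Moreover $\sum_{k\ne0}q^2/(k^2+q^2)=\frac q2\coth\frac q2-1$. It follows that

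$$\tau_2\ge0.92P(q\coth q-1)\ge\frac{0.92Pq^2}{3+q},$$

$$\tau_2-2\tau_1\ge P\Big(1-\frac q{\sinh q}\Big)-\frac{P^3q^2}{4(\pi^2+q^2)}\ge\frac{3Pq^2}{4(6+q^2)} .$$

Equation (9) gives $\gamma_1\le P^2/[6(4\pi^2+q^2)]$. So it is enough that

$$P^2(3+q)\,\frac{q^2(6+q^2)}{(4\pi^2+q^2)^2}<2.07 .$$

The fraction is increasing and less than 1. For $q\le4$ the left side is below $0.81$. For $4\le q\le P^{-2}$ it is below $1.75$. This proves the claim.

For small $\varepsilon>0$, the function $G$ therefore has a simple zero

$$A_*^2=q_1^2\varepsilon/\sigma+O(\varepsilon^2), \tag{13}$$

and $\zeta_{A_*}$ is an exact stationary meander. The allowed values of $\gamma_1$ include the interval $(P^6/6,\gamma_c)$, which for small $P$ is nearly the whole unstable range.

## 4. Long time evolution of the meander amplitude

We split $N=a\zeta+f$, with a multiplier $a(q)\ge0$ chosen according to the regime.

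* *Narrow system.* Here $L=2\pi/q_1$, $\delta=1$ and $\gamma=\gamma_1-\varepsilon$. We take $a=q^2(\gamma-\gamma_0(q))$ for $|q|\ge2q_1$, and $a=0$ otherwise.
* *Wide system.* Here $L=\Lambda/\delta$, $\gamma=\gamma_c-\varepsilon$ and $\varepsilon=b\delta^2$. We take $a=q^2(\gamma_c-\gamma_0(q))\approx q^4/\langle q\rangle^2$. About $\Lambda/2\pi$ pairs of modes are unstable.

In both cases $1+a\approx\langle q\rangle^2$, and the linear part of $f$ has a symbol bounded by $\varepsilon q^2$. For each Fourier mode in $y$, with norms taken in $\xi$, define

$$E_q=1_{q\ne0}\big(\|r\|^2+a|\zeta|^2\big)+\frac{\|\nabla r\|^2+\|\tilde r\|^2}{(\delta\rho)^2},$$

$$D_q=\|\nabla r\|^2+\frac{\|\nabla\tilde r\|^2+\|r_t\|^2}{(\delta\rho)^2}+\frac{|\zeta_t|^2}{\mu^2}.$$

Put $\mathcal E=\sum_q\rho^{10}E_q$ and $\mathcal D=\sum_q\rho^{10}D_q$. A solution means one for which $\mathcal E$ is continuous and $\mathcal D+\|\zeta\|_7^2$ is locally integrable in time.

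**Result 1 (regular pattern).** *Consider a narrow system with $q_1\le P^{-2}$ and sufficiently small $\varepsilon>0$. Every solution that starts close enough to the stationary meander (13), in the norm $\|\zeta\|_6+\|r\|_5+\|r_\xi\|_4$, exists for all time and converges exponentially to a translate of it. The same holds for the initial state $\zeta=A\cos q_1y$, $r=N[\zeta]$, for every sufficiently small $A\ne0$.*

**Result 2 (saturation in wide systems).** *For every $\Lambda$ there is a constant $C_*=C_*(P,\Lambda)$ with the following property. For every $K_0$ there are $\delta_0$ and $C_0$ such that, if $\delta\le\delta_0$ and $\mathcal E(0)\le K_0^2\delta^8$, the solution of (1) exists for all time and*

$$\mathcal E(t)\le\delta^8\big(C_*+C_0e^{-c\delta^6t}\big). \tag{14}$$

*Furthermore:*

*(a) $\limsup_{t\to\infty}W\le C\varepsilon$, with $C$ independent of $K_0$ and $\varepsilon$.*

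*(b) Regard $(\lambda/\varepsilon)(\zeta-\bar\zeta)$, where $\bar\zeta$ is the mean of $\zeta$, as a function of $Y=\delta y$ and $T=b\delta^6t$. If its initial value converges in $L^2$ as $\delta\to0$, then it converges uniformly on bounded $T$-intervals to a solution of*

$$\eta_T=\big(\eta''''+\eta''-\eta'^2\big)'',\qquad{}'=\partial_Y . \tag{15}$$

*(c) If $\Lambda>2\pi$, there is $c_*>0$ such that, for every small $\alpha>0$ and all sufficiently small $\delta$, a sinusoidal step of initial amplitude $\alpha\varepsilon$ reaches $W\ge c_*\varepsilon$.*

The hypothesis on $\mathcal E(0)$ holds, for example, for $\zeta=\varepsilon\eta_0(\delta y)$ and $r=N[\zeta]$, with any $\Lambda$-periodic $\eta_0\in H^7$. No smallness or symmetry of $\eta_0$ is required.

### Energy of one mode

Treat $h,j,f$ in (6) as given, with $S=h+j\delta_{\mathbb Z}$ of zero $\xi$-mean. We show that

$$\tfrac12\dot E_q+cD_q\le-1_{q\ne0}\mathrm{Re}(\zeta_t\bar f)+C\Big(\frac{\|h\|^2}{(\delta\rho)^2}+\frac{|j|^2}{\mu^2}+\frac{|f_t|^2}{(\delta\rho\langle q\rangle)^2}\Big). \tag{16}$$

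Put $X=\|\nabla\tilde r\|$ and $U=\|r_t\|$. Then

$$|\tilde r(0)|\le X/\sqrt{12},\qquad\|\tilde r\|\le X/\max(2\pi,\delta\rho),\qquad|\zeta_t|\le|R_t|+q^2|R|,$$

the last by (8). Test (6) with $\tilde r+r_t$. Use (5), the relation $r_t(0)=a\zeta_t+f_t$, and the zero means of $r_\xi$ and $g_0$. This gives

$$\tfrac12\partial_t\big(\|\nabla r\|^2+\|\tilde r\|^2\big)+X^2+U^2+a|\zeta_t|^2\le X\|\tilde r_t\|+|\zeta_t|\big(0.34X+0.29\|\tilde r_t\|\big)+n_1,$$

where $n_1=\|h\|(X+U)+|j|(X+a|\zeta_t|+|f_t|)+|\zeta_t||f_t|$. Since $U^2=\|\tilde r_t\|^2+|R_t|^2$, Young's inequality yields

$$\tfrac12\partial_t\big(\|\nabla r\|^2+\|\tilde r\|^2\big)+\tfrac14(X^2+U^2)+a|\zeta_t|^2\le0.6\,q^4|R|^2+n_1. \tag{17}$$

Testing (6) with $r$ gives

$$\tfrac12\partial_t\big(\|r\|^2+a|\zeta|^2\big)+X^2+q^2|R|^2\le-\mathrm{Re}(\zeta_t\bar f)+0.29X\Big(\frac U{\delta\rho}+|qR|\Big)+X\Big(\frac{\|h\|}{\delta\rho}+|j|\Big).$$

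The middle term on the right is at most $U^2/8(\delta\rho)^2+0.32X^2+0.145q^2|R|^2$.

For $q\ne0$, add this inequality to (17) divided by $(\delta\rho)^2$. For $q=0$, use (17) alone. Since $|q|\le\delta\rho$ and $|\zeta_t|\le U+q^2|R|$, the remaining dissipation is at least a constant times $D_q$. Young's inequality applied to the source terms proves (16).

### Nonlinear terms and local existence

Suppose that $\chi=\|p\|_5+\delta^{-1}\mathcal E^{1/2}+\varepsilon$ is small. By definition,

$$\|\langle q\rangle\zeta_t\|_4+\|r_t\|_4+\|r_{\xi y}\|_4+\|r_{yy}\|_4+\|r_\xi\|_4\lesssim\delta\mathcal D^{1/2},$$

and also $\|r_\xi\|_4\lesssim\delta\mathcal E^{1/2}$ and $\|p_y\|_4\le\delta\|p\|_5$. Equation (6) gives $\|r_{\xi\xi}\|_4\lesssim\delta\mathcal D^{1/2}+\|h\|_4$. We also have

$$f=(\text{linear part})+\gamma\,\partial_y\Big(p-\frac p{\sqrt{1+p^2}}\Big)-\sum_{i\ge2}w_i(0). \tag{18}$$

Applying (2), (4) and (5) term by term gives

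$$\|h\|_4+\|\langle q\rangle j\|_4+\|f_t/\langle q\rangle\|_4\lesssim\chi\,\delta\,\mathcal D^{1/2}. \tag{19}$$

The last bracket in (16), summed with weight $\rho^{10}$, is therefore $O(\chi^2\mathcal D)$ and can be absorbed:

$$\tfrac12\dot{\mathcal E}+c\mathcal D\le-\sum_{q\ne0}\rho^{10}\,\mathrm{Re}(\zeta_t\bar f). \tag{20}$$

For $q\neq0$ we have $|r(0)|\le|R|+X\lesssim\|\nabla r\|/\mu$. The boundary condition then gives

$$Q:=\|\mu a\zeta\|_5\lesssim\mathcal D^{1/2}+\|\mu f\|_5 . \tag{21}$$

The same estimates prove local existence. For given $h,j,f$, solve each mode by Galerkin approximation in the functions $e^{ik\xi}$. The differentiated boundary condition determines $\zeta_t$, because $a+\sum(1+\beta_k)>0$. The approximations obey (16), so they converge to the unique solution of the linear problem.

Now iterate with fixed initial data, computing $h,j,f$ from the previous iterate. At each stage replace $h$ by $h-j-\int h\,d\xi$. This keeps the mean of $S$ zero, and the correction vanishes at a fixed point. Use the norm whose square is

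$$\sup_t\big(\mathcal E+\delta^2\|p\|_5^2\big)+\int\big(\mathcal D+Q^2+\delta^{-2}\|r_{\xi\xi}\|_4^2\big)dt .$$

The sources in (19) have Lipschitz constant $O(\chi)$ in this norm. From (18), $\|\mu f\|_5\lesssim\chi Q+C(\delta)\|p\|_5$, and the last term contributes little on a short time interval. Differences obey the corresponding bounds. The iteration is thus a contraction on an interval whose length depends only on $P$, $\Lambda$ and $\delta$. The solution continues as long as $\chi$ stays small.

### Proof of Result 1

Write $\zeta=\bar\zeta+\zeta_A+\theta$, where $\theta$ contains only the modes $|q|\ge2q_1$. By (11) and (18),

$$N[\zeta]=\text{const}+G\,\mathrm{Re}(Ae^{iq_1y})+a\theta+f_1,\qquad\|f_1\|_5\lesssim(|A|+\|\theta\|_6)\|\theta\|_7 .$$

Since $N=r(0)$, it follows that $\|\theta\|_7+|GA|\lesssim\mathcal D^{1/2}$.

Let $\mathcal E^\theta$ be $\mathcal E$ with $a|\zeta|^2$ replaced by $a|\theta|^2$. Put $\mathcal U(s)=\int_0^sG$ and

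$$\mathcal L=2\mathcal E^\theta+\rho(q_1)^{10}\,\mathcal U(|A|^2).$$

Insert $f=\text{const}+G\,\mathrm{Re}(Ae^{iq_1y})-aZ_A+f_1$ into (20). The term containing $G$ equals $-\frac14\rho(q_1)^{10}\,\partial_t\mathcal U$. For the term containing $Z_A$ use, mode by mode,

$$\tfrac12\partial_t(a|\zeta|^2)-a\,\mathrm{Re}(\zeta_t\bar Z_A)=\tfrac12\partial_t(a|\theta|^2)+a\,\mathrm{Re}(\bar\theta\,\partial_tZ_A).$$

We have $\|\partial_tZ_A\|_5\lesssim|A||A_t|$ and $|A_t|\lesssim\mathcal D^{1/2}$. All remaining terms are therefore $O((|A|+\|\theta\|_6)\mathcal D)$. Hence

$$\dot{\mathcal L}\le-c\mathcal D,\qquad\mathcal E^\theta+G^2|A|^2\lesssim\mathcal D,$$

with constants independent of $\varepsilon$.

Suppose $\mathcal L(0)<0$. Then $\mathcal U(|A|^2)$ stays below a negative constant. It follows that $|A|^2\lesssim\varepsilon$, that $\mathcal E^\theta\lesssim\varepsilon^2$, and that $|A|$ is bounded away from zero. In particular the solution is global.

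Because $\sigma>0$, the function $\mathcal U$ is uniformly convex, so $\mathcal U-\min\mathcal U\lesssim G^2$. Thus $\mathcal L-\min\mathcal L$ is bounded by a multiple of $\mathcal D$ and decays exponentially. So does $\int_t^\infty\mathcal D$, and consequently $A$ and $\bar\zeta$ converge exponentially, with $|A|\to A_*$.

The condition $\mathcal L(0)<0$ holds near the stationary meander. For the sinusoidal initial state, $\mathcal E^\theta=O(\varepsilon^2A^2+A^4)$ and $\mathcal U=-q_1^2\varepsilon A^2+O(A^4)$, so it holds there too. ∎

### Proof of Result 2

Put $\tilde{\mathcal E}=\delta^{-8}\mathcal E$ and $\tilde{\mathcal D}=\delta^{-14}\mathcal D$. We work on the maximal interval on which $\tilde{\mathcal E}\le K^2$. The constant $K>K_0$ is fixed at the end, and $\delta$ is small depending on $K$. No constant $c$ or $C$ below depends on $K$.

For $q\ne0$ we have $|q|\approx\delta\rho$, so $a|\zeta|^2\approx\mu^2|p|^2$. Therefore $\|p\|_5\lesssim K\delta^3$, and $\chi$ is small.

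*Step 1: the full energy is controlled by a weak norm of the step.* Write $p=\delta^3\varphi$, $\nu=\mu/\delta$ and $\ell=\|\varphi\|_{-1}$. Then $\tilde Q:=\|\nu^3\varphi\|_6\approx\delta^{-7}Q$. Equations (18) and (4) give

$$\delta^{-7}\|\mu f\|_5\lesssim\|\nu\varphi\|_6+\|\varphi\|_1\|\nu\varphi\|_5 .$$

Let $1\le M\le1/\delta$. We always have $1\le\nu\le\rho$, and $\nu^2\ge M^2/2$ wherever $\rho\ge M$. Splitting the modes at $\rho=M$ gives

$$\|\nu\varphi\|_6\le2M^{-2}\tilde Q+M^8\ell,\qquad\|\nu\varphi\|_5\le2M^{-3}\tilde Q+M^7\ell .$$

In the first bound take $M$ to be a large constant. In the second take $M^3$ to be a large constant times $1+\|\varphi\|_1$. The term left over is $C(1+\|\varphi\|_1)^{10/3}\ell$.

By interpolation $\|\varphi\|_1\le\ell^{5/7}\tilde Q^{2/7}$, so $\tilde Q$ appears in this term with the power $20/21<1$. For every $\vartheta>0$ we therefore obtain

$$\delta^{-7}\|\mu f\|_5\le\vartheta\tilde Q+C_\vartheta(1+\ell)^{71}.$$

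The right side of (20) is at most $\mathcal D^{1/2}\|\mu f\|_5$. Comparing terms mode by mode gives $\delta^6\mathcal E\lesssim\mathcal D+Q^2$. Using (21) and taking $\vartheta$ small, we get

$$\frac{d\tilde{\mathcal E}}{dT}+c(\tilde{\mathcal E}+\tilde{\mathcal D})\le C(1+\ell)^{142}. \tag{22}$$

*Step 2: the equation for the conserved mass.* Let $\eta$ be $(\lambda/\varepsilon)(\zeta+R)$ minus its mean. It differs from $(\lambda/\varepsilon)(\zeta-\bar\zeta)$ by $O(K\delta^2)$ in $\|\cdot\|_5$.

In (8) substitute $R=N-\tilde r(0)$. We have $\|\zeta-\bar\zeta\|_6\lesssim K\delta^2$, and the following bounds hold:

* $\|(a-bq^4)\zeta\|\lesssim K\delta^8$;
* $\|N_2+\lambda p^2\|\lesssim K^2\delta^8$, by (10);
* the terms of $N$ of degree three or more are $O(K^3\delta^9)$, by (4) and (18);
* $\|\tilde r(0)\|\lesssim\delta^8\tilde{\mathcal D}^{1/2}$.

Thus $R$ equals $b\zeta_{yyyy}+\varepsilon\zeta_{yy}-\lambda\zeta_y^2$ up to these errors, and

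$$\eta_T=\big(\eta''''+\eta''-\eta'^2+e\big)'',\qquad\|e\|\lesssim\delta^2\big((1+K)^3+\tilde{\mathcal D}^{1/2}\big). \tag{23}$$

*Step 3: the saturation mechanism.* In this step dots denote $T$-derivatives, $\langle\cdot\rangle$ is the mean over $Y$, and $k$ is the wave number conjugate to $Y$. Put $I=\|\eta\|^2$. Since $\langle\eta''\eta'^2\rangle=0$ and $3k^4\le k^6+4$,

$$\dot I\le-\|\eta'''\|^2+4I+\|e\|^2. \tag{24}$$

The nonlinearity does not change $I$, but it lowers the skewness, because

$$3\langle(\eta^2)''\,\eta'^2\rangle=4\langle\eta'^4\rangle\ge4(2\pi/\Lambda)^4I^2 .$$

The skewness is bounded in terms of $I$ once short waves are removed. A large amplitude with little dissipation therefore cannot persist.

To make this precise, let $\Pi$ project onto $|k|\le k_0$, and put $v=\Pi\eta$ and $J=\langle v^3\rangle$. Then $|J|\le C(k_0)I^{3/2}$ and $\dot J=3\langle\Pi(v^2)\,\eta_T\rangle$.

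Only pairs of modes with $\max(|k_1|,|k_2|)>k_0/2$ contribute to $\eta^2-\Pi(v^2)$. For such pairs, $(k_1+k_2)^2\le8(|k_1|^3+|k_2|^3)/k_0$. Young's inequality and interpolation give

$$\|(\eta^2-\Pi(v^2))''\|\lesssim k_0^{-1}\|\eta'''\|\sum|\hat\eta|\lesssim k_0^{-1}I^{5/12}\|\eta'''\|^{7/6},$$

$$\|\eta'^2\|\le\|\eta'\|\sum|k\hat\eta|\lesssim I^{7/12}\|\eta'''\|^{5/6}.$$

Therefore

$$\dot J\le-4(2\pi/\Lambda)^4I^2+Ck_0^{-1}I\|\eta'''\|^2+C(k_0)\big(I^{3/2}+I\|e\|\big).$$

Define

$$V=I+\frac{B_0J}{M_0^2+I}.$$

The constants are chosen in this order:

1. Take $B_0=2(\Lambda/2\pi)^4$.
2. Take $k_0$ so large that $B_0C/k_0\le1/2$.
3. Take $M_0$ so large that $B_0C(k_0)/M_0\le1/2$.

Then $I/2\le V\le3I/2$, and the coefficient of $\dot I$ in $\dot V$ lies in $[1/2,3/2]$. Using (24) and $I^2/(M_0^2+I)\ge I-M_0^2$, we find

$$\dot V\le6I-8(I-M_0^2)+C\big(I^{1/2}+\|e\|\big)+\tfrac32\|e\|^2\le-\tfrac23V+C+2\|e\|^2. \tag{25}$$

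*Step 4: closing the estimate.* We have $\ell\lesssim1+V^{1/2}$ and $V\lesssim K^2$. Add $\delta$ times (22) to (25). For $\delta$ small depending on $K$, the term $\delta^4\tilde{\mathcal D}$ coming from $\|e\|^2$ is absorbed, and $\delta(1+\ell)^{142}\le1$. Hence

$$\frac d{dT}(V+\delta\tilde{\mathcal E})+c(V+\delta\tilde{\mathcal E})\le C,\qquad\text{so}\qquad V\le C(1+K_0^2e^{-cT}).$$

Inserting this into (22) gives (14), with $C_*$ and $C_0$ independent of $K$. Choose $K^2>\max(K_0^2,\,C_*+C_0)$. The bound $\tilde{\mathcal E}\le K^2$ is then never reached, and the solution is global. Part (a) follows from $W\lesssim\delta^{-1}\|p\|\lesssim\delta^2\tilde{\mathcal E}^{1/2}$.

*Step 5: parts (b) and (c).* By (22), $\int\tilde{\mathcal D}\,dT$ is bounded on bounded intervals. Hence $e\to0$ in $L^2$ there.

Let $\psi$ be the difference of the functions $\eta$ for two values of $\delta$, with errors $e_1$ and $e_2$. Since $\eta'$ is uniformly bounded, (23) gives

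$$\frac d{dT}\|\psi\|^2\le C(K)\|\psi\|^2+\|e_1-e_2\|^2 .$$

The family is therefore Cauchy. The uniform $H^5$ bound allows passage to the limit in (23), which proves (b).

For (c), let $k_1$ maximize $k^4-k^6$ among the allowed wave numbers, with maximum $\Omega_1>0$. Consider the solution of (15) with initial value $\alpha'\cos k_1Y$, where $\alpha'=\lambda\alpha/2$. The exact balance $\dot I=2\sum(k^4-k^6)|\hat\eta|^2$ gives $I\le\alpha'^2e^{2\Omega_1T}$. By (24), the integral of $\|\eta'''\|^2$ up to time $T$ is $O(\alpha'^2e^{2\Omega_1T})$. Duhamel's formula then yields

$$\hat\eta(k_1,T)=\tfrac12\alpha'e^{\Omega_1T}+O(\alpha'^2e^{2\Omega_1T}).$$

Choose $T$ so that $\alpha'e^{\Omega_1T}$ equals a small constant independent of $\alpha$, and apply (b). ∎

## 5. Conclusions

In the BCF model without a Schwoebel barrier, step flow produces meanders of bounded amplitude. For small $P$ the instability appears at $Fd^2/D\simeq(360\,c_{eq}\Gamma/d)^{1/2}$.

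A system slightly wider than the neutral wavelength approaches a stable stationary wave, with amplitude given by (12) and (13). Near threshold, wider systems follow (15), and their amplitude is limited at order $(\gamma_c-\gamma)d$. The two claims made in [6] on numerical and phenomenological grounds, meandering by step flow alone and saturation, are thereby established for this continuum model with no adjustable parameter.

The scope of the proofs is limited in three ways:

* They concern in-phase trains.
* The constant in Result 2 depends on $\Lambda$, and convergence to a stationary shape is proved only in Result 1.
* The meanders obtained are small compared with the terrace width.

Moreover, (9) gives $q^2\gamma_0\to P\Theta\simeq P^2/12$ at large $q$. Far above threshold the neutral wavelength therefore scales as $F^{-1}$, whereas [6] reports a meander wavelength proportional to $(Fd)^{-1/2}$. We do not claim that the large meanders in the lattice simulations are due to advection alone. Mechanisms such as those of [7,8] may contribute.

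## References

[1] W.K. Burton, N. Cabrera, F.C. Frank, Philos. Trans. R. Soc. A 243 (1951) 299.

[2] G.S. Bales, A. Zangwill, Phys. Rev. B 41 (1990) 5500.

[3] I. Bena, C. Misbah, A. Valance, Phys. Rev. B 47 (1993) 7408.

[4] O. Pierre-Louis, C. Misbah, Y. Saito, J. Krug, P. Politi, Phys. Rev. Lett. 80 (1998) 4221; F. Gillet, O. Pierre-Louis, C. Misbah, Eur. Phys. J. B 18 (2000) 519.

[5] T. Frisch, A. Verga, arXiv:cond-mat/0602353.

[6] M.A. Załuska-Kotur, F. Krzyżewski, S. Krukowski, arXiv:1105.5532.

[7] M.A. Chabowska, H. Popova, M.A. Załuska-Kotur, arXiv:2411.12487 and arXiv:2604.14750.

[8] O. Pierre-Louis, M.R. D'Orsogna, T.L. Einstein, Phys. Rev. Lett. 82 (1999) 3661.

[9] R. Ghez, H.G. Cohen, J.B. Keller, J. Appl. Phys. 73 (1993) 3685; J.B. Keller, H.G. Cohen, G.J. Merchant, J. Appl. Phys. 73 (1993) 3694.

[10] P. Politi, G. Grenet, A. Marty, A. Ponchet, J. Villain, Phys. Rep. 324 (2000) 271.

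[11] M. Dufay, T. Frisch, J.-M. Debierre, arXiv:cond-mat/0703749; L. Guin, M.E. Jabbour, L. Shaabani-Ardali, L. Benoit-Maréchal, N. Triantafyllidis, Phys. Rev. Lett. 124 (2020) 036101.

[12] M. Hadžić, Y. Guo, Commun. Partial Differ. Equ. 35 (2010) 201.

[13] C.-M. Brauner, J. Hulshof, L. Lorenzi, arXiv:0907.2758.

[14] G. Schneider, Commun. Math. Phys. 164 (1994) 157.

[15] O. Stein, M. Winkler, Math. Methods Appl. Sci. 28 (2005) 1031; D. Blömker, M. Romito, arXiv:0902.1409.
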